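\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sub}{Sub}
\DeclareMathOperator{\irs}{IRS}
\DeclareMathOperator{\SL}{SL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{clm}[thm]{Claim}

\begin{document}

\title{Weak uniform discreteness via the shortest element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Gelander's theorem that the discrete
invariant random subgroups of a non-compact simple Lie group are weakly
uniformly discrete. The discrete subgroups containing a very short element
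are covered by a fixed number of sets, each of which has many disjoint
conjugates. The argument does without Borel density, Zassenhaus' theorem and
limits of subgroups or measures. It bounds the probability of meeting the
$r$-ball non-trivially by $C\sqrt r$.
\end{abstract}

\maketitle

Let $G$ be a second countable Lie group with Lie algebra $\fg$. Write
$\sub(G)$ for the Chabauty space of its closed subgroups and $\sub_d(G)$ for
the subset of discrete ones. A \emph{discrete invariant random subgroup}
(discrete IRS) is a Borel probability measure on $\sub_d(G)$ which is
preserved by conjugation, and $\irs_d(G)$ is the set of all such measures.
For example, a lattice $\Gamma\le G$ gives the discrete IRS $\mu_\Gamma$, the
law of $g\Gamma g^{-1}$ for a Haar-random point $g\Gamma\in G/\Gamma$.

Fix a norm on $\fg$. The sets $U_r=\{\exp X:\|X\|<r\}$, $r>0$, form a base of
identity neighbourhoods, so the notion introduced by Gelander in \cite{Ge}
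can be phrased as follows.

\begin{defn}
A set $\mathcal F$ of discrete IRS is \emph{weakly uniformly discrete} if
$$
 \lim_{r\to0}\ \sup_{\mu\in\mathcal F}\
 \mu\big(\{\Gamma:\Gamma\cap U_r\neq\{1\}\}\big)=0 .
$$
\end{defn}

We prove the main theorem of \cite{Ge}, together with a rate:

\begin{thm}\label{thm:main}
For every connected non-compact simple Lie group $G$, with arbitrary centre,
$\irs_d(G)$ is weakly uniformly discrete. In fact, there is a constant $C$
such that
\begin{equation}\label{eq:main}
 \mu\big(\{\Gamma:\Gamma\cap U_r\neq\{1\}\}\big)\le C\sqrt r
\end{equation}
for all $\mu\in\irs_d(G)$ and all $r>0$.
\end{thm}

The case $\mu=\mu_\Gamma$ and $C\sqrt r<1$ gives, as in \cite{Ge}, the
theorem of Kazhdan and Margulis \cite{KM} for lattices:

\begin{cor}
There is $r>0$ such that each lattice in $G$ has a conjugate which meets
$U_r$ only in the identity.
\end{cor}

The proof in \cite{Ge}, reproduced in the survey \cite{Ge2}, rests on the
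compactness of $\irs_d(G)$. This in turn comes from the compactness of
$\sub(G)$ and of its space of probability measures, from the Borel density
theorem for IRS \cite{7}, which uses Furstenberg's lemma \cite{Fu}, and from
the isolation of $G$ in $\sub(G)$, which uses Zassenhaus' theorem \cite{Za}.
A second, much longer proof is due to Gelander, Levit and Margulis
\cite{GLM}. They construct a Margulis function and obtain a bound
$Cr^\delta$, with an explicit exponent that tends to $0$ as $\dim G$ grows.
Their result also covers stationary measures, which ours does not.

The proof below needs none of these tools. Beyond the basic properties of the
exponential map, it uses a Cartan involution and linear algebra. The shortest
element of a discrete group commutes with all its short elements. On the
other hand, if two short elements point in almost the same direction, then
conjugating one of them by a positive power of a suitable unipotent $u$
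prevents them from commuting. So the set of groups whose shortest element is
very short, and has roughly a given direction, has many disjoint translates
under the powers of $u$. It is therefore small for every invariant
probability measure.

The first of these observations is classical. It goes back to the proofs of
Jordan's theorem by Bieberbach and Frobenius \cite{Fr}, and it is also the
first step towards Zassenhaus' theorem. Playing the polynomial behaviour of a
unipotent against Poincar\'e recurrence is familiar from proofs of the Borel
density theorem (see \cite[\S4.6]{Mo}), and the principle that unipotent
orbits do not linger in the thin part originates with Margulis \cite{Ma}.

\section{Proofs}\label{sec:proofs}

Let $G$ be as in Theorem \ref{thm:main} and let $B$ be the Killing form of
$\fg$. Fix a Cartan involution $\theta$, that is, an involutive automorphism
of $\fg$ for which $\langle X,Y\rangle=-B(X,\theta Y)$ is an inner product
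\cite[\S VI.2]{Kn}. We use the corresponding norm, since the choice of norm
affects only $C$. Put $X^*=-\theta X$. By the invariance of $B$, the adjoint
of $\ad X$ is $\ad X^*$. A connected Lie group with negative definite Killing
form is compact (Weyl's theorem, see \cite[Ch.~IV]{Kn}). Hence $\theta\ne1$,
and we may fix $H\neq0$ with $H^*=H$.

We begin with the classical observation.

\begin{lem}\label{lem:short}
There is $\rho>0$ such that for every discrete $\Gamma\le G$ the set
$$
 L(\Gamma)=\{X\in\fg:\ 0<\|X\|<\rho,\ \exp X\in\Gamma\}
$$
is finite, and $[X,Y]=0$ whenever $X$ is a shortest vector of $L(\Gamma)$ and
$Y\in L(\Gamma)$.
\end{lem}

\begin{proof}
Take $\rho$ small, depending only on $G$. Finiteness holds because $\exp$ is
injective near $0$. For small $X,Y\in\fg$ write $e^Xe^Ye^{-X}e^{-Y}=e^Z$,
where $Z$ is a smooth function of $(X,Y)$ which vanishes when $X=0$ or $Y=0$.
Then $\|Z\|=O(\|X\|\|Y\|)$, so $\|Z\|\le\frac12\|X\|$ if $\|X\|,\|Y\|<\rho$.
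For $X,Y$ as in the statement we have $e^Z\in\Gamma$, and minimality forces
$Z=0$. Thus $\exp(e^{\ad X}Y)=\exp Y$, and by injectivity again
$$
 0=e^{\ad X}Y-Y=\big(1+\tfrac12\ad X+\cdots\big)[X,Y].
$$
The operator in parentheses is invertible for small $X$.
\end{proof}

The next lemma involves neither subgroups nor measures.

\begin{lem}\label{lem:u}
For every non-zero $X_0\in\fg$ there are an open neighbourhood
$\Omega\subset\fg$ of $X_0$ and an element $u\in G$, with
$\|\Ad(u^n)\|=O(n^2)$, such that
$$
 [X,\Ad(u^n)Y]\neq0\qquad\text{for all } X,Y\in\Omega \text{ and } n\ge1.
$$
\end{lem}

\begin{proof}
Let $\fg=\bigoplus_s\fg_s$ be the eigenspace decomposition of the non-zero
self-adjoint operator $\ad H$. As $\theta\fg_s=\fg_{-s}$, the extreme
eigenvalues are $\pm\lambda$ for some $\lambda>0$. The span of $\Ad(G)X_0$ is
a non-zero ideal, hence all of $\fg$. The assertion is invariant under
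conjugation, so we may assume that the component $A$ of $X_0$ in
$\fg_{-\lambda}$ is non-zero.

The operator $D=\ad A^*$ maps $\fg_s$ to $\fg_{s+\lambda}$. Therefore
$D^3=0$ and $D^2X_0=D^2A\in\fg_\lambda$. Since the adjoint of $D$ is $\ad A$,
\begin{align*}
 \langle DA,H\rangle&=\langle A,[A,H]\rangle=\lambda\|A\|^2,\\
 \langle D^2A,A^*\rangle&=\langle DA,[A,A^*]\rangle=-\|DA\|^2,\\
 \langle [A,D^2A],DA\rangle&=\|D^2A\|^2 .
\end{align*}
These identities show in turn that $DA$, $D^2A$ and $[A,D^2A]$ are non-zero.
The last vector is the $\fg_0$-component of $[X_0,D^2X_0]$. Hence, as
$X,Y\to X_0$ and $t\to\infty$,
$$
 t^{-2}[X,e^{tD}Y]=\big[X,\ t^{-2}Y+t^{-1}DY+\tfrac12D^2Y\big]
 \longrightarrow\tfrac12[X_0,D^2X_0]\neq0 .
$$
So there are an open $\Omega\ni X_0$ and $t_0>0$ with $[X,e^{tD}Y]\ne0$ for
all $X,Y\in\Omega$ and $t\ge t_0$. Take $u=\exp(t_0A^*)$, and note that
$\Ad(u^n)=e^{nt_0D}$ is quadratic in $n$.
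\end{proof}

We now prove Theorem \ref{thm:main}. Cover the unit sphere of $\fg$ by
finitely many sets $\Omega_1,\dots,\Omega_m$ given by Lemma \ref{lem:u}, with
corresponding elements $u_1,\dots,u_m$. Choose $c\ge1$ such that
$\|\Ad(u_i^n)\|\le cn^2$ for all $i$ and all $n\ge1$. Given $0<r<\rho$, put
$T=\sqrt{\rho/(cr)}$, and let $E_i$ be the set of discrete subgroups $\Gamma$
for which some shortest vector $X$ of $L(\Gamma)$ satisfies
$$
 \|X\|<r\qquad\text{and}\qquad X/\|X\|\in\Omega_i .
$$
These sets are Borel,\footnote{For open $\Omega\subset\fg$, let
$\ell_\Omega(\Gamma)$ be the infimum of those $t>0$ for which
$\exp(tX)\in\Gamma$ for some unit vector $X\in\Omega$. The inequality
$\ell_\Omega(\Gamma)<s$ says that $\Gamma$ meets a certain $\sigma$-compact
set, and meeting a compact set is a closed condition by the definition of the
Chabauty topology. So $\ell_\Omega$ is Borel, and
$E_i=\{0<\ell_{\fg}=\ell_{\Omega_i}<r\}$.}
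and every discrete $\Gamma$ with $\Gamma\cap U_r\ne\{1\}$ belongs to one of
them. Write $gE_i=\{g\Gamma g^{-1}:\Gamma\in E_i\}$.

\begin{clm}
$E_i\cap u_i^nE_i=\emptyset$ for every integer $n$ with $1\le n<T$.
\end{clm}

\begin{proof}
Suppose that $\Gamma$ and $u_i^{-n}\Gamma u_i^n$ both lie in $E_i$, as
witnessed by shortest vectors $X$ and $Y$ respectively. The vector
$\Ad(u_i^n)Y$ has its exponential in $\Gamma$ and its norm is at most
$cn^2r<\rho$, so it belongs to $L(\Gamma)$. By Lemma \ref{lem:short} it
commutes with $X$. By Lemma \ref{lem:u}, applied to $X/\|X\|$ and $Y/\|Y\|$,
it does not.
\end{proof}

Thus the sets $u_i^nE_i$, $0\le n<T$, are pairwise disjoint. There are at
least $T$ of them, and any $\mu\in\irs_d(G)$ gives them all the same measure.
Hence $\mu(E_i)\le1/T$, and
$$
 \mu\big(\{\Gamma:\Gamma\cap U_r\neq\{1\}\}\big)\le\frac mT=C\sqrt r,
 \qquad\text{where } C=m\sqrt{c/\rho}.
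$$
For $r\ge\rho$ we have $C\sqrt r\ge1$ and there is nothing to prove. Theorem
\ref{thm:main} follows.\qed

\section{The semisimple case}

Weak uniform discreteness is established in \cite{Ge} for centre-free
semisimple groups as well. Our argument gives this extension too, and the
centre plays no role.

\begin{thm}\label{thm:ss}
The conclusion of Theorem \ref{thm:main} holds for every connected semisimple
Lie group $G$ without compact factors.
\end{thm}

Simplicity was used only in Lemma \ref{lem:u}, so it is enough to check:

\begin{prop}\label{prop:ss}
Lemma \ref{lem:u} holds for such $G$.
\end{prop}

\begin{proof}
Choose a simple ideal $\mathfrak h$ of $\fg$ for which the projection
$p:\fg\to\mathfrak h$ does not kill $X_0$. Apply Lemma \ref{lem:u} to
$p(X_0)$, in the non-compact simple factor of $G$ with Lie algebra
$\mathfrak h$, to obtain $\Omega\subset\mathfrak h$ and $u$. The map $p$ is a
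Lie algebra homomorphism which commutes with $\Ad(u)$, and $\Ad(u)$ is the
identity on $\ker p$. So $p^{-1}(\Omega)$ and $u$ are as required.
\end{proof}

\section{General groups}

Lemma \ref{lem:short} is valid in every Lie group, and Lemma \ref{lem:u} holds
for $G$ as soon as it holds for the identity component $G^\circ$. Moreover,
the invariance of $\mu$ was used only for the elements $u_1,\dots,u_m$. We
have therefore proved:

\begin{thm}
Suppose that $G$ is a second countable Lie group and that $G^\circ$ is
semisimple without compact factors. Then there are a finite set
$F\subset G^\circ$ and a constant $C$ such that \eqref{eq:main} holds for all
$r>0$ and all Borel probability measures $\mu$ on $\sub_d(G)$ which are
invariant under conjugation by $F$.
\end{thm}

Neither hypothesis on $G^\circ$ can be dropped.

\medskip
\paragraph{\bf Compact factors.}
Let $K$ be a compact simple factor of $G$ and fix a circle subgroup of $K$. A
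random $K$-conjugate of its cyclic subgroup of order $n$ is a discrete IRS of
$G$ when $G$ is connected and semisimple. For fixed $r$ and large $n$, every
such conjugate meets $U_r$ non-trivially.

\medskip
\paragraph{\bf Abelian normal subgroups.}
In $G=\BR^2\rtimes\SL_2(\BR)$ consider the lattices
$\frac1n\BZ^2\rtimes\SL_2(\BZ)$. By Minkowski's theorem, every conjugate of
the $n$-th one contains a non-trivial translation of length at most $2/n$. So
even the IRS associated with lattices fail to be weakly uniformly discrete.

\end{document}
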